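\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{o_{\P}}
\newcommand{\Op}{O_{\P}}
\newcommand{\TW}{\mathrm{TW}_1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Free energy fluctuations of the spherical Sherrington--Kirkpatrick model for every tail exponent and every temperature}
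\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fluctuations of the free energy of the 2-spin spherical Sherrington--Kirkpatrick model whose couplings have a regularly varying tail, for every exponent $\alpha>0$ and every fixed temperature, the critical one included. For $\alpha<4$ the high temperature limit is an explicit infinitely divisible law. At $\alpha=4$, Gaussian, Tracy--Widom and Fr\'echet-type fluctuations all occur, and the tail changes the variance at the critical temperature. We also show that the atom of the deformed Fr\'echet law for the largest eigenvalue of a Wigner matrix consists of Tracy--Widom fluctuations.

\textbf{keywords}: Heavy-tailed matrix, SSK model, Free energy, Tracy--Widom law
\end{abstract}

\section{Introduction}

The spherical Sherrington--Kirkpatrick (SSK) model of Kosterlitz, Thouless, and Jones \cite{KTJ} is a mean-field spin glass whose partition function depends only on the spectrum of the interaction matrix. For a real symmetric $N\times N$ matrix $K$ and an inverse temperature $\beta>0$, the partition function is
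\begin{equation}\label{eq:Z}
Z_N(K)=\int_{S_N}e^{\beta\langle x,Kx\rangle}\,\dd\Omega_N(x),\qquad S_N=\{x\in\R^N:\|x\|^2=N\},
\end{equation}
where $\Omega_N$ is the uniform probability measure. We write $\theta=2\beta$ throughout.

For Gaussian couplings the fluctuations are known at every temperature. Let $V$ be a GOE matrix, with $\E V_{ij}^2=(1+\delta_{ij})/N$. Baik and Lee \cite{BL} proved that
\begin{equation}\label{eq:GOEhigh}
\log Z_N(V)-\tfrac{N\theta^2}{4}\Rightarrow \cN\big(\tfrac14\log(1-\theta^2),\,-\tfrac12\log(1-\theta^2)\big)\qquad(\theta<1),
\end{equation}
and that for $\theta>1$ the fluctuations are of order $N^{1/3}$ and follow the GOE Tracy--Widom law $\TW$. Landon \cite{Lan} and Johnstone, Klochkov, Onatski, and Pavlyshyn \cite{JKOP} proved that
\begin{equation}\label{eq:GOEcrit}
\frac{\log Z_N(V)-\frac N4+\frac1{12}\log N}{\sqrt{\frac16\log N}}\Rightarrow\cN(0,1)\qquad(\theta=1).
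\end{equation}

Kim and Lee \cite{KL} studied couplings with tail exponent $\alpha<2$ and found that the phase itself is random. On one event $\log Z_N$ converges in law, and on the complement $N^{-1}\log Z_N$ converges to a function of a Fr\'echet variable. For $\alpha<2$, Kim \cite{Kim25} then expressed $\log Z_N$ on the first event as a sum over the couplings. In \cite{Kim26} he found the limit of $N^{-1}\log Z_N$ for all $\alpha$. For $\alpha\ge2$, however, this limit is a constant on the event that no coupling is large, and it says nothing about the fluctuations there.

\subsection{Main contribution}

We find the fluctuations in all of the remaining cases. On the event that no normalized coupling exceeds an explicit threshold, Theorem \ref{main} gives the following.
\begin{itemize}
\item For $\alpha<4$, the centered $\log Z_N$ converges to an explicit infinitely divisible law.
\item For $\alpha\geq4$ and high temperature, the fluctuations are Gaussian. They are of order one exactly when the fourth moment is finite.
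\item At the critical temperature they are Gaussian, and the truncated fourth moment adds to the variance. If the tail is asymptotic to $cu^{-4}$, the variance is $(\frac16+\frac c4)\log N$.
\item Below the critical temperature they follow the Tracy--Widom law. This includes the tail $cu^{-4}$, for which the largest eigenvalue is not Tracy--Widom without the conditioning.
\end{itemize}
We assume no symmetry and no condition on the third moment, and the slowly varying factor of the tail is arbitrary. The last item rests on a new result for Wigner matrices, Theorem \ref{edge}. The temperature is fixed throughout; we do not study windows around the critical point.

\subsection{Related works}

The limit on the event that some coupling is large, Theorem \ref{main}(iv), is due to \cite{KL} for $\alpha<2$. For symmetric couplings and general $\alpha$, it is given in variational form in \cite{Kim26}. We include a short proof to complete the picture. Sawhney and Sellke \cite{SS} proved universality of the limiting free energy under sharp moment conditions. For Ising spins, the analogue of \eqref{eq:GOEcrit} was proved in \cite{DH}, and extended in \cite{CLSX} to couplings with bounded fourth and vanishing third moments.

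The largest eigenvalue of a Wigner matrix has a Fr\'echet limit when $\alpha<4$ \cite{Sos,ABP}. Lee and Yin \cite{LY} showed that it has the Tracy--Widom limit if and only if $u^4\P(|X|>u)\to0$, where $X$ is an entry. When this quantity has a positive limit, Diaconu \cite{Dia} and Han \cite{Han} obtained a deformed Fr\'echet law with an atom at the edge $2$. Theorem \ref{edge} describes the inside of that atom. Linear statistics for $2<\alpha<4$ were studied in \cite{BGM}, on the scale of the bulk and not of the largest eigenvalue.

Several of our tools come from earlier work. The splitting into a bounded and a sparse matrix is used in \cite{ABP,LY,Han}. Four moment replacement is due to Tao and Vu \cite{TV}, and was applied to heavy tails in \cite{LY}. The gain in the third order term at the edge goes back to \cite{EYY}. Factoring a product over the couplings out of the partition function is an idea of Aizenman, Lebowitz, and Ruelle \cite{ALR}.

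\subsection{Organization of the paper}

Section \ref{sec:result} states the results and Section \ref{sec:prelim} collects the preliminary estimates. Section \ref{sec:comp} proves the comparison with the GOE on which everything rests. Sections \ref{sec:high}, \ref{sec:crit}, and \ref{sec:low} treat high, critical, and low temperature. The technical lemmas are proved in the Appendix.

\section{Definitions and main results}\label{sec:result}

\begin{rem}[Notation]
We write $\Rightarrow$ for convergence in distribution, $\op(1)$ for a sequence that tends to $0$ in probability, and $\Op(1)$ for a tight sequence. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_N$.
\end{rem}

\subsection{Definitions}

\begin{defn}[Couplings]\label{def:X}
Let $X$ be a real random variable satisfying one of the following.
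\begin{itemize}
\item[(H)] $\P(|X|>u)=L(u)u^{-\alpha}$, where $0<\alpha\le4$ and $L$ is slowly varying.
\item[(L)] $u^4\P(|X|>u)\to0$. In this case we set $\alpha=4$.
\end{itemize}
We assume $\E X=0$ if $\alpha\ge2$, and $\E X^2=1$ if $\alpha>2$. Let $M$ be an $N\times N$ symmetric matrix whose entries $M_{ij}$, $i\le j$, are independent copies of $X$.
\end{defn}

Condition (L) contains all regularly varying tails with exponent larger than $4$, and all laws with a finite fourth moment. Set
\[
b_N=\inf\Big\{u:\P(|X|>u)\le\frac{2}{N(N+1)}\Big\},\qquad \tau=\lim_{N\to\infty}\frac{b_N}{\sqrt N}\in[0,\infty].
\]
We have $\tau=\infty$ if $\alpha<4$, and $\tau=0$ under (L). Under (H) with $\alpha=4$ the limit may not exist. All statements then hold along every subsequence on which it does.

\begin{defn}[Normalization and phases]\label{def:W}
Let
\[
(a_N,s,\kappa)=\begin{cases}(b_N,\,0,\,1)&\text{if }\tau=\infty,\\ (\sqrt N,\,1,\,\tau^4)&\text{if }\tau<\infty,\end{cases}
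\qquad W=\frac{M}{a_N},\qquad Z_N=Z_N(W).
\]
Define $r=\theta$ if $s\theta<1$, and $r=1$ otherwise. With $w=\max_{i<j}|W_{ij}|$, set
\[
F_1=\{w<1/r\},\qquad F_2=\{w\ge1/r\},\qquad k_N=N^2\,\E\big[W_{12}^4;|W_{12}|\le1\big].
\]
\end{defn}

The limiting spectral measure of $W$ will be supported on $[-2s,2s]$. By regular variation,
\begin{equation}\label{eq:tail}
\tfrac{N^2}{2}\P(|W_{12}|>u)\to\kappa u^{-\alpha}\qquad(u>0).
\end{equation}
Hence $w\Rightarrow\xi$, where $\P(\xi\le u)=\exp(-\kappa u^{-\alpha})$. For $\alpha<2$ the model is that of \cite{KL}, and by Lemma \ref{lem:spike} the events $F_1,F_2$ agree with theirs up to probability $o(1)$.

\subsection{Main results}

\begin{thm}\label{main}
Let $M$ be as in Definition \ref{def:X}, and fix $\theta=2\beta>0$.
\begin{enumerate}[(i)]
\item $\P(F_1)\to\exp(-\kappa r^\alpha)$.

\item Let $\alpha<4$ and $c_N=\frac{N(N-1)}{4}\theta^2\,\E[W_{12}^2;\theta|W_{12}|<1]$. Given $F_1$,
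\begin{equation}\label{eq:product}
\log Z_N=-\frac12\sum_{i<j}\log(1-\theta^2W_{ij}^2)+\op(1),
\end{equation}
and $\log Z_N-c_N\Rightarrow T$, where
\begin{equation}\label{eq:T}
\log\E e^{\ii tT}=\theta^\alpha\int_0^1\Big((1-u^2)^{-\ii t/2}-1-\frac{\ii tu^2}{2}\Big)\frac{\alpha\,\dd u}{u^{1+\alpha}}.
\end{equation}

\item Let $\alpha=4$, which includes case \textup{(L)}. Given $F_1$, the following hold.
\begin{enumerate}[(a)]
\item If $s\theta<1$, then $(\log Z_N-e_N)/\sqrt{v_N}\Rightarrow\cN(0,1)$, where
\begin{align*}
e_N&=\frac{\theta^2N^2}{4a_N^2}+\frac14\log(1-s\theta^2)-\frac{s\theta^2}{4}+\frac{\theta^4(k_N-3s)}{8},\\
v_N&=-\frac12\log(1-s\theta^2)-\frac{s\theta^2}{4}+\frac{\theta^4(k_N-3s)}{8}.
\end{align*}
\item If $s=1$ and $\theta=1$, then
\[
\frac{\log Z_N-\frac N4+\frac1{12}\log N-\frac18k_N}{\sqrt{\frac16\log N+\frac18k_N}}\Rightarrow\cN(0,1).
\]
\item If $s=1$ and $\theta>1$, then
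\[
\frac{\log Z_N-N(\theta-\frac12\log\theta-\frac34)}{\frac12(\theta-1)N^{1/3}}\Rightarrow\TW.
\]
\end{enumerate}

\item Let $\kappa>0$. Given $F_2$, we have $N^{-1}\log Z_N\Rightarrow f(\xi)$, where $\xi$ is conditioned on $\xi>1/r$ and
\[
f(u)=\frac\theta2\Big(u+\frac{s}{u}\Big)-\frac12\log(e\theta u)-\frac{s}{4u^2}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{edge}
Suppose that $\tau<\infty$. Given the event $\{\max_{i<j}|M_{ij}|<\sqrt N\}$, whose probability tends to $e^{-\kappa}$,
\[
N^{2/3}\big(\lambda_1(M/\sqrt N)-2\big)\Rightarrow\TW.
\]
\end{thm}

\begin{rem}
If $\P(|X|>u)\sim cu^{-4}$ with $c>0$, then $s=1$, $\kappa=c/2$, and $k_N\sim2c\log N$. For $\theta>1$, the fluctuations of $\log Z_N$ are then Tracy--Widom of order $N^{1/3}$ with limiting probability $e^{-c/2}$, and of order $N$ otherwise. If $\kappa=0$, then $\P(F_1)\to1$ and the conditioning can be dropped.
\end{rem}

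\begin{rem}
By \eqref{eq:T}, $\E e^{pT}<\infty$ exactly when $p<2$. For $\alpha<2$ we have $c_N\to\alpha\theta^\alpha/(4-2\alpha)$, and the limit of $\log Z_N$ has the finite mean $\theta^\alpha\sum_{k\ge1}\frac{\alpha}{2k(2k-\alpha)}$. The arXiv version of \cite{KL} states that this mean is undefined. The discrepancy comes from the truncated moments in Appendix B of that paper, where the factor $k/(k-\alpha)$ should be $\alpha/(k-\alpha)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from \eqref{eq:tail}. Parts (ii) and (iii)(a) are proved in Section \ref{sec:high}, part (iii)(b) in Section \ref{sec:crit}, and parts (iii)(c) and (iv) in Section \ref{sec:low}.
\end{proof}

\subsection{Strategy of the proof}

For a symmetric matrix $K$ let $\Phi_K(z)=\sum_i\log(z-\lambda_i)$, with the principal branch. A saddle point formula expresses $\log Z_N(K)$ through $\Phi_K$. The function $\Phi_W$ is sensitive to the tail of $X$, so we correct it:
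\begin{align}
\cE(K)&=-\sum_{i<j}\log(1-r^2K_{ij}^2)-\sum_i\log(1-rK_{ii}),\label{eq:E}\\
\ell_K(z)&=\Phi_K(z)+\cE(K)-N(rz-1-\log r).\label{eq:ell}
\end{align}
We set $\cE(K)=0$ if some entry has modulus at least $1/r$. Near the saddle point the resolvent is entrywise close to $r$ times the identity, and there $\cE$ cancels the effect of each single entry on $\Phi_K$. We prove that, given $F_1$, the function $\ell_W$ behaves as it does for the GOE and is asymptotically independent of $\cE(W)$. The tail thus enters only through $\cE(W)$, which is a sum of independent variables.

\section{Preliminaries}\label{sec:prelim}

\subsection{Known results}

Let $\varrho$ be the semicircle law on $[-2,2]$ and $m(z)=\int(z-x)^{-1}\varrho(\dd x)$, so that $z=m+1/m$. For a matrix $K$ we write $G(z)=(z-K)^{-1}$ and $g(z)=N^{-1}\Tr G(z)$. Besides \eqref{eq:GOEhigh} and \eqref{eq:GOEcrit}, we use the following results.

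\begin{prop}\label{prop:GOE}
The GOE matrix $V$ has these properties.
\begin{enumerate}[(i)]
\item \textup{\cite{TW}} $N^{2/3}(\lambda_1-2)\Rightarrow\TW$, and the limit law is continuous.
\item \textup{(Rigidity \cite{EYY})} For each $\delta>0$, w.o.p.\ $\|V\|\le2+\delta$ and $|\Tr h(V)-N\int h\,\dd\varrho|\le N^\delta\,\mathrm{Lip}(h)$ for all Lipschitz functions $h$ on $[-2-\delta,2+\delta]$.
\item \textup{\cite[Theorem 1.1]{BMP}} There are $C,\eta_0>0$ such that $\E|g(2+\ii\eta)-m(2+\ii\eta)|^2\le C(N\eta)^{-2}$ for $N^{-2/3}\le\eta\le\eta_0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:LL}
Let $K$ be symmetric with independent centered entries satisfying $|K_{ij}|\le1/q$, where $N^{c}\le q\le N^{1/2}$ for some $c>0$.
\begin{enumerate}[(i)]
\item \textup{\cite[Theorem 2.8 and Lemma 4.3]{EKYY}} Suppose that $\E K_{ij}^2=1/N$ for $i\ne j$ and $1/N\le\E K_{ii}^2\le2/N$. Fix $\delta,C>0$. Then w.o.p.\ $\|K\|\le2+\delta$ and, for all $z$ with $|\re z|\le C$ and $N^{-1+\delta}\le\eta=\im z\le1$,
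\[
\max_{i,j}|G_{ij}-m\delta_{ij}|\le N^\delta\Big(\frac1q+\sqrt{\frac{|\im m|}{N\eta}}+\frac1{N\eta}\Big).
\]
\item \textup{\cite[Corollary 3.12 and Remark 3.13]{BvH}} If $N\max_{i,j}\E K_{ij}^2\to0$, then $\|K\|\le\delta$ w.o.p.\ for each $\delta>0$.
\end{enumerate}
\end{prop}

Part (i) is written in \cite{EKYY} with $\E K_{ii}^2=1/N$. The diagonal variances play no role in its proof; see \cite[Section 2]{HK}.

\subsection{Properties of heavy-tailed Wigner matrices}

Fix $\epsilon=1/100$. Let $\sigma=\sigma_N>0$ be a sequence such that $\sigma\to s$, and $|\sigma-1|\le N^{-9/10}$ if $s=1$.

\begin{defn}
A symmetric matrix $K$ with independent centered entries is \emph{regular} with parameter $\sigma$ if, uniformly in $i,j$,
\[
|K_{ij}|\le3N^{-\epsilon},\qquad \E K_{ij}^4\le N^{-2+o(1)},\qquad \E K_{ij}^2=\frac{\sigma^2}N\ \ (i\neq j),\qquad \frac{\sigma^2}N\le\E K_{ii}^2\le\frac{2\sigma^2}N.
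\]
\end{defn}

A regular matrix has $\E|K_{ij}|^3\le N^{-3/2+o(1)}$ by the Cauchy--Schwarz inequality.

Call an entry of $W$ \emph{large} if its modulus exceeds $N^{-\epsilon}$. Let $A$ be the matrix of large entries, with zeros elsewhere, and let $I$ be the set of its nonzero rows. Form $H'$ from $W$ by replacing each large entry with an independent sample from the law of $W_{12}$ given $|W_{12}|\le N^{-\epsilon}$. Then $H'$ has i.i.d.\ entries and is independent of $A$. With $\mu=\E H'_{12}$, write
\begin{equation}\label{eq:decomp}
W=H+B+\mu\one\one^T,\qquad H=H'-\mu\one\one^T,\qquad B=W-H'.
\end{equation}
We denote the trace norm by $\|\cdot\|_1$.

\begin{lem}\label{lem:trunc}
The matrix $H$ is regular with parameter $\sigma=(N\E H_{12}^2)^{1/2}$. We have $N|\mu|\to0$, and $N|\mu|\le N^{-9/10}$ if $s=1$. With probability tending to one, $|I|\le N^{5\epsilon}$ and $A$ has zero diagonal and at most one nonzero entry in each row. Moreover, $\|B-A\|_1=\op(1)$.
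\end{lem}

Let $\sigma_*$ be this $\sigma$ if $s=0$, and let $\sigma_*=1$ if $s=1$. Set $V_*=\sigma_*V$ and $z_0=1/r+\sigma_*^2r$. We work on one of two domains.
\begin{itemize}
\item \emph{Outer case}, $s\theta<1$. Here $D_N=\{z:|z-z_0|\le N^{-1/3},\ \im z\ge N^{-1}\}$ and $d=1$.
\item \emph{Edge case}, $s=1$ and $\theta\ge1$. Here $r=1$ and $z_0=2$. We take $D_N=2+N^{-2/3}\mathcal K$, where $\mathcal K$ is any fixed compact subset of the open upper half plane, and $d=N^{-2/3}$.
\end{itemize}

\begin{lem}\label{lem:res}
Let $K$ be regular.
\begin{enumerate}[(i)]
\item There are $c,C>0$ such that w.o.p.\ $|G_{ij}|\le C$ and $\re G_{ii}\ge c$ for all $i,j$ and $z\in D_N$.
\item Uniformly in $i,j$ and $z\in D_N$, we have $\E|G_{ij}-r\delta_{ij}|^2\le N^{-1/6+o(1)}$.
\item The bound in \textup{(ii)} improves to $N^{-2/3+o(1)}$ in the outer case. It does so in the edge case too if all entries are bounded by $N^{-1/3}$.
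\end{enumerate}
\end{lem}

\begin{lem}\label{lem:spike}
Let $G_I$ be the $I\times I$ block of the resolvent of $H$. Then $\sup_{z\in D_N}\|G_I(z)-r\|_1=\op(1)$. The spectral measure of $W$ converges weakly in probability to the image of $\varrho$ under $x\mapsto sx$. Finally, $\|W\|=\Op(1)$ and
\[
\lambda_1(W)=\psi(w)+\op(1),\qquad \psi(u)=\begin{cases}u+s/u,&u>s,\\2s,&u\le s.\end{cases}
\]
\end{lem}

\begin{lem}\label{lem:E}
Given $F_1$, the following hold.
\begin{enumerate}[(i)]
\item $\cE(W)=\cE(H)+\cE(A)+\op(1)$.
\item If $s=0$, the diagonal part of $\cE(W)$ is $\op(1)$. If $\alpha<4$, then $\frac12\cE(W)-c_N\Rightarrow T$.
\item If $\alpha=4$, then $k_N\le N^{o(1)}$, with $k_N\to\infty$ unless $\E X^4<\infty$, and
\[
\frac{\frac12\cE(W)-\frac{r^2N^2}{4a_N^2}-\frac{r^4k_N}8}{\sqrt{\frac{r^4(k_N-1)}8+\frac{r^2}4}}\Rightarrow\cN(0,1).
\]
\end{enumerate}
For the GOE, $\frac12\cE(V)-\frac{Nr^2}4\Rightarrow\cN(\frac{r^2}4+\frac{3r^4}8,\frac{r^2}2+\frac{r^4}4)$. If $\sigma\to0$, then $\frac12\cE(\sigma V)-\frac{Nr^2\sigma^2}{4}=\op(1)$.
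\end{lem}

Since $\P(F_1)$ is bounded below, estimates in probability remain valid given $F_1$. Since the law of $\xi$ has no atom at $1/r$, we also have $(1-rw)^{-1}=\Op(1)$ given $F_1$.

\subsection{Saddle point formula for the partition function}

The next lemma is a form of the steepest descent analysis of \cite{KTJ,BL} that holds for every spectrum.

\begin{lem}\label{lem:saddle}
Let $K$ be real symmetric with $N\ge3$. Let $\gamma>\lambda_1$ be the unique solution of $\Phi_K'(\gamma)=N\theta$. Then $N\theta^2\le|\Phi_K''(\gamma)|\le N^2\theta^2$, and
\begin{equation}\label{eq:saddle}
\log Z_N(K)=\frac N2(\theta\gamma-1-\log\theta)-\frac12\Phi_K(\gamma)-\frac12\log\frac{|\Phi_K''(\gamma)|}{N\theta^2}+\mathcal R.
\end{equation}
Here $|\mathcal R|$ is bounded by an absolute constant, and $\mathcal R\to0$ as $(\gamma-\lambda_1)^2|\Phi_K''(\gamma)|\to\infty$.
\end{lem}

\section{Comparison with the GOE}\label{sec:comp}

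Let $\nu=\nu_N$ be deterministic complex measures on $D_N$ with bounded total variation, and let $t=t_N$ be a bounded real sequence. Define
\[
Y(K)=\re\int\ell_K\,\dd\nu.
\]

\begin{prop}\label{prop:comp}
In both the outer and the edge case,
\begin{equation}\label{eq:comp}
\E\big[e^{\ii Y(W)+\ii t\cE(W)}\,\big|\,F_1\big]=\E\big[e^{\ii Y(V_*)}\big]\,\E\big[e^{\ii t\cE(W)}\,\big|\,F_1\big]+o(1).
\end{equation}
If $s=1$, the same holds with $W$ replaced by $V$ and without the conditioning.
\end{prop}

Take $t=0$ and linear combinations of measures. By L\'evy's continuity theorem, if a finite vector of statistics $Y$ is tight for $V_*$, then it is tight for $W$ given $F_1$, with the same subsequential limit laws. We call this \emph{transfer}.

We first treat regular matrices.

\begin{lem}\label{lem:comp}
If $K$ is regular with parameter $\sigma$, then
\[
\E e^{\ii Y(K)+\ii t\cE(K)}=\E e^{\ii Y(\sigma V)}\,\E e^{\ii t\cE(K)}+o(1).
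\]
\end{lem}

\begin{proof}
We replace entries one at a time, and every intermediate matrix will be regular. Fix a position $e=\{i,j\}$ in such a matrix. Let $K^x$ be the matrix with the value $x$ at $e$, and let $R$ be the resolvent of $K^0$. By the resolvent identity, $R$ also satisfies the conclusions of Lemma \ref{lem:res}.

The event that $R$ satisfies Lemma \ref{lem:res}(i) does not involve the entry at $e$, and we make all expansions on this event. Its complement contributes $O(N^{-D})$, because the exponentials have modulus one and $\|R\|\le N$. The formula for the determinant of a perturbation of rank at most two gives
\begin{equation}\label{eq:ratio}
\ell_{K^x}-\ell_{K^0}=\log\frac{(1-xR_{ij})^2-x^2R_{ii}R_{jj}}{1-r^2x^2}\quad(i\ne j),\qquad
\ell_{K^x}-\ell_{K^0}=\log\frac{1-xR_{ii}}{1-rx}\quad(i=j).
\end{equation}

\emph{Step 1: reduction to small entries in the edge case.}
Consider a standardized law with third and fourth moments $m_3,m_4$, and let $v=m_4-m_3^2\ge1$. Take the centered variable supported on the two roots of $y^2=m_3y+v$, and multiply it by an independent Bernoulli variable of mean $1/v$. The product has moments $0,1,m_3,m_4$, and its modulus is at most $2\sqrt{m_4}$. Hence there is a regular matrix whose entries are bounded by $N^{-1/2+o(1)}$ and have the same first four moments as those of $K$.

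By \eqref{eq:ratio}, the fifth derivative of $x\mapsto e^{\ii Y(K^x)+\ii t\cE(K^x)}$ is bounded for $|x|\le3N^{-\epsilon}$. The fifth absolute moments of the entries are at most $N^{-2-\epsilon+o(1)}$. Replacing all entries therefore changes $\E e^{\ii Y+\ii t\cE}$ by at most $N^{-\epsilon+o(1)}$, and the same is true of $\E e^{\ii t\cE}$. So in the edge case we may assume $|K_{ij}|\le N^{-1/3}$.

\emph{Step 2: replacement inside $Y$ only.}
Let $\Gamma$ be independent of $K$ and obtained as follows: condition each entry of $V$ to have modulus at most $N^{-1/3}/2$, and rescale it to restore its variance. The total variation distance between the laws of $\Gamma$ and $V$ is $O(N^{-D})$ for every $D$, and $\sigma\Gamma$ is regular. Write
\[
e^{\ii t\cE(K)}=\prod_f\chi_f(K_f),
\]
where $f$ runs over positions. Then $|\chi_f(x)-1|$ is at most $Cx^2$ off the diagonal and at most $C|x|$ on it. We keep this product fixed, and replace the entries of $K$ by those of $\sigma\Gamma$ in the argument of $Y$. When all entries are replaced, the expectation factorizes as claimed. Lemma \ref{lem:res}(iii) applies to all intermediate matrices.

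At position $e$ let $h=K_e$, $h'=\sigma\Gamma_e$, and $\chi=\chi_e$. The change in the expectation is
\begin{equation}\label{eq:swap}
\E\big[U\,(e^{\ii\Delta(h)}-e^{\ii\Delta(h')})\chi(h)\big],\qquad U=e^{\ii Y(K^0)}\prod_{f\ne e}\chi_f(K_f),\quad \Delta(x)=Y(K^x)-Y(K^0).
\end{equation}
The pair $(h,h')$ is independent of $(U,R)$. Put
\[
\Lambda^2=\int\big(|R_{ij}|^2+|R_{ii}-r|^2+|R_{jj}-r|^2\big)\,\dd|\nu|,\qquad\text{so that}\qquad \E\Lambda^2\le N^{-2/3+o(1)}.
\]

If $i=j$, then \eqref{eq:ratio} gives $e^{\ii\Delta(x)}=1+p_1x+O(\Lambda x^2)$ with $p_1=O(\Lambda)$. Since $|\E h\chi(h)|\le C/N$ and $\E h'=0$, the quantity \eqref{eq:swap} is $O(\E\Lambda/N)$. The diagonal contributes $o(1)$ in total.

If $i\ne j$, the first expression in \eqref{eq:ratio} equals
\[
\log\Big(1-\frac{2xR_{ij}+x^2(R_{ii}R_{jj}-R_{ij}^2-r^2)}{1-r^2x^2}\Big).
\]
Expanding in $x$, we obtain
\[
e^{\ii\Delta(x)}=1+p_1x+p_2x^2+r^2p_1x^3+O(\Lambda^2|x|^3+\Lambda x^4),\qquad p_1=-2\ii\re\int R_{ij}\,\dd\nu,\quad p_2=O(\Lambda).
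\]
Now $\E h'=\E h'^3=0$ and $\E h=0$, and $h,h'$ have the same variance. Therefore
\[
|\E(h^k-h'^k)\chi(h)|\le N^{-3/2+o(1)}\ \ (k=1,3),\qquad |\E(h^2-h'^2)\chi(h)|\le C\,\E h^4\le N^{-2+o(1)}.
\]
Hence the modulus of \eqref{eq:swap} is at most
\[
N^{-3/2+o(1)}\big(|\E Up_1|+\E\Lambda^2\big)+N^{-2+o(1)}\E\Lambda+O(N^{-D}).
\]
In Step 3 we show that $|\E Up_1|\le N^{-2/3+o(1)}$. The off-diagonal positions then contribute at most $N^{-1/6+o(1)}$ in total, which proves the lemma.

\emph{Step 3: the third order term.}
Let $\mathcal F$ be generated by the entries of $K$ and $\Gamma$ outside row and column $i$. Let $K^{(i)}$ be the corresponding minor of $K^0$, and $R^{(i)}$ its resolvent. We have
\[
\Phi_{K^0}=\Phi_{K^{(i)}}-\log R_{ii},\qquad R_{ij}=R_{ii}J,\qquad J=\sum_{k\ne i}K^0_{ik}R^{(i)}_{kj},\qquad \E[J\,|\,\mathcal F]=0.
\]
The phase of $U$ is thus the sum of three terms. The first is $\mathcal F$-measurable. The second is $\re\int(\log r-\log R_{ii})\,\dd\nu$, which is $O(\Lambda)$ because $\re R_{ii}\ge c$. The third is the centered sum of the independent contributions of row $i$ to $\cE(K^0)$ and $\cE(K)$, with bounded coefficients. Its variance is at most $N\cdot N^{-2+o(1)}+C/N$.

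So there is an $\mathcal F$-measurable $U'$ with $|U'|=1$ and $\E|U-U'|^2\le N^{-2/3+o(1)}$. Since $|R_{ii}|\ge c$ w.o.p., we also have $\E|J|^2\le N^{-2/3+o(1)}$. As $\E U'J=0$,
\[
|\E UR_{ij}|=|\E(UR_{ii}-rU')J|\le N^{-2/3+o(1)}
\]
by the Cauchy--Schwarz inequality, uniformly in $z\in D_N$. The same argument bounds $\E U\overline{R_{ij}}$. Integrating against $\nu$ and $\bar\nu$ gives the bound on $\E Up_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
We first show that, given $F_1$,
\begin{equation}\label{eq:WH}
\sup_{z\in D_N}|\ell_W(z)-\ell_H(z)|=\op(1).
\end{equation}
The distance from $D_N$ to the spectrum of $W$ is at least $d/\Op(1)$. This is clear in the edge case. In the outer case it follows from Lemma \ref{lem:spike}, since $w<1/\theta$ and $\psi(1/\theta)=z_0+o(1)$. Differentiating along the rank one perturbation in \eqref{eq:decomp}, we get $\Phi_W-\Phi_{H+B}=\Op(N|\mu|/d)=\op(1)$.

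The matrix $B$ is supported on $I\times I$, so
\[
\Phi_{H+B}(z)-\Phi_H(z)=-\int_0^1\Tr\big[(1-vB_IG_I)^{-1}B_IG_I\big]\,\dd v.
\]
We have $\|B\|=w+\op(1)$ and $(1-rw)^{-1}=\Op(1)$. By the trace norm estimates in Lemmas \ref{lem:trunc} and \ref{lem:spike}, we may replace $G_I$ by $r$ and $B_I$ by $A_I$, with a uniform error $\op(1)$. The result is $\log\det(1-rA_I)$. This equals $-\cE(A)$ because $A_I$ is a direct sum of $2\times2$ blocks with zero diagonal. Lemma \ref{lem:E}(i) now gives \eqref{eq:WH}.

The event $F_1$ is determined by $A$, which is independent of $H$. By \eqref{eq:WH} and Lemmas \ref{lem:E}(i) and \ref{lem:comp}, the left side of \eqref{eq:comp} is
\[
\E e^{\ii Y(\sigma V)}\,\E e^{\ii t\cE(H)}\,\E[e^{\ii t\cE(A)}|F_1]+o(1)=\E e^{\ii Y(\sigma V)}\,\E[e^{\ii t\cE(W)}|F_1]+o(1).
\]
This finishes the proof when $s=0$.

When $s=1$ we must still replace $\sigma V$ by $V$. Let $v$ lie between $\sigma$ and $1$, and fix a small $\delta>0$. W.o.p.\ the normalized trace $g$ of the resolvent of $vV$ is $r+O(N^{-1/3+\delta})$ on $D_N$. This follows from Proposition \ref{prop:GOE}(ii) in the outer case, and from Proposition \ref{prop:LL}(i) for $\Gamma$ in the edge case. Hence
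\[
\partial_v\Phi_{vV}=-\frac Nv(zg-1)=-Nr^2+O(N^{2/3+\delta}).
\]
Direct differentiation gives $\partial_v\cE(vV)=Nr^2+\Op(N^{1/10})$. The leading terms cancel, and $|\sigma-1|\le N^{-9/10}$, so $\ell_{\sigma V}-\ell_V=\op(1)$ uniformly on $D_N$.

The last statement of the proposition is Lemma \ref{lem:comp} for an independent copy of $\Gamma$, with $\sigma=1$.
\end{proof}

\section{High temperature regime}\label{sec:high}

In this section $s\theta<1$, so $r=\theta$.

\begin{lem}\label{lem:high}
For $K=V_*$, and for $K=W$ given $F_1$,
\[
\log Z_N(K)=\tfrac12\cE(K)-\tfrac12\re\ell_K(z_0+\ii/N)+\tfrac12\log(1-s\theta^2)+\op(1).
\]
\end{lem}

\begin{proof}
In both cases $z_0-\lambda_1\ge1/\Op(1)$. Thus $\Phi_K'''=\Op(N)$ near $z_0$, and the convergence of the spectral measure gives
\[
-\frac1N\Phi_K''(z_0)=\frac{\theta^2}{1-s\theta^2}+\op(1).
\]
With $\eta=N^{-1/3}$, Taylor's formula yields
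\[
\im\ell_K(z_0+\ii\eta)=\eta\big(\Phi_K'(z_0)-N\theta\big)+\Op(1).
\]
Since $\int(z_0-\sigma_*x)^{-1}\varrho(\dd x)=\theta$, Proposition \ref{prop:GOE}(ii) shows that the right side is tight for $V_*$. By transfer, the left side is tight for $W$ too. So in both cases $\Phi_K'(z_0)-N\theta=\Op(N^{1/3})$.

It follows that $\gamma-z_0=\Op(N^{-2/3})$, and that
\[
N\theta\gamma-\Phi_K(\gamma)=N\theta z_0-\Phi_K(z_0)+\op(1),\qquad \Phi_K(z_0)=\re\Phi_K(z_0+\ii/N)+\op(1).
\]
Insert these and \eqref{eq:ell} into \eqref{eq:saddle}. The terms proportional to $N$ cancel, and $\mathcal R=\op(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)(a)]
Let $Q(K)=\log Z_N(K)-\frac12\cE(K)$. By Lemma \ref{lem:high} and Proposition \ref{prop:comp}, for bounded $t,t'$,
\begin{equation}\label{eq:Q}
\E\big[e^{\ii t'Q(W)+\ii t\cE(W)}\,|\,F_1\big]=\E e^{\ii t'Q(V_*)}\,\E\big[e^{\ii t\cE(W)}\,|\,F_1\big]+o(1).
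\end{equation}

Suppose that $s=0$. Gaussian integration gives $\E Z_N(\sigma V)=e^{N\theta^2\sigma^2/4}$ and
\[
\frac{\E Z_N(\sigma V)^2}{(\E Z_N(\sigma V))^2}=\int_{S_N}e^{\theta^2\sigma^2x_1^2/2}\,\dd\Omega_N(x)\le(1-\theta^2\sigma^2)^{-1/2}\to1.
\]
The inequality holds because the even moments of $x_1$ are at most those of a standard Gaussian. With Lemma \ref{lem:E} this shows $Q(V_*)=\op(1)$. By \eqref{eq:Q} we get $Q(W)=\op(1)$ given $F_1$. Lemma \ref{lem:E}(ii) now gives part (ii). If $\alpha=4$, then $k_N\to\infty$ and Lemma \ref{lem:E}(iii) gives part (iii)(a).

Suppose that $s=1$. Then \eqref{eq:Q} also holds with $V$ in place of $W$. We may therefore divide the characteristic function in \eqref{eq:GOEhigh} by that of $\frac12\cE(V)-N\theta^2/4$. This yields
\[
Q(V)\Rightarrow\cN\Big(\frac14\log(1-\theta^2)-\frac{\theta^2}4-\frac{3\theta^4}8,\ -\frac12\log(1-\theta^2)-\frac{\theta^2}2-\frac{\theta^4}4\Big).
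\]
By \eqref{eq:Q}, $Q(W)$ has the same limit and is asymptotically independent of $\cE(W)$. Adding the mean and the variance from Lemma \ref{lem:E}(iii) gives $e_N$ and $v_N$.
\end{proof}

\section{The spectral edge and the critical temperature}\label{sec:crit}

In this section $s=1$ and $\theta\ge1$, so $r=1$ and $F_1=\{w<1\}$. The matrix $K$ is either $V$, or $W$ conditioned on $F_1$. Set
\[
y_j=N^{2/3}(\lambda_j-2),\qquad \hat\ell(\zeta)=\ell_K(2+N^{-2/3}\zeta),\qquad u(\zeta)=\hat\ell'(\zeta)=\sum_j\frac1{\zeta-y_j}-N^{1/3}.
\]
For fixed $\zeta$ in the upper half plane, the real and imaginary parts of $\hat\ell(\zeta)$ are statistics of the form $Y$. By Cauchy's formula, so are those of $u(\zeta)$.

We have $m(2+z)=1-\sqrt z+O(|z|)$. By Proposition \ref{prop:GOE}(iii) and transfer, $u(\ii R)$ is tight for each fixed $R\ge1$, and
\begin{equation}\label{eq:uR}
\limsup_{N\to\infty}\P\Big(|u(\ii R)+\sqrt{\ii R}|>\frac{\sqrt R}{10}\Big)\le\frac{C}{R^3}
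\end{equation}
for both choices of $K$. In particular,
\[
S:=\sum_j\frac1{1+y_j^2}=-\im u(\ii)=\Op(1).
\]

\begin{proof}[Proof of Theorem \ref{edge}]
For $x\in\R$ and $\eta>0$ define
\[
n(x,\eta)=\im\hat\ell(x+\ii\eta)-\eta\re u(x+\ii\eta)=\sum_j\varphi\Big(\frac{y_j-x}\eta\Big),\qquad \varphi(v)=\frac\pi2+\arctan v+\frac v{1+v^2}.
\]
Since $\varphi'(v)=2(1+v^2)^{-2}$, the function $\varphi$ increases from $0$ to $\pi$. Also $\varphi(0)=\pi/2$, and $\varphi(-v)$ is comparable to $(1+v)^{-3}$ for $v\ge0$. Hence, for $0<\delta\le1$,
\begin{equation}\label{eq:count}
n(x,\eta)<1\ \Longrightarrow\ y_1<x,\qquad\quad y_1\le x-\delta\ \Longrightarrow\ n(x,\eta)\le C(\eta/\delta)^3\,n(x,1).
\end{equation}
For $V$, each $n(x,\eta)$ is tight because $y_1$ and $S$ are. By transfer, $n(x,\eta)$ is tight for $W$ and has the same subsequential limits.

Let $\mathsf F$ be the distribution function of $\TW$, and let $o_\eta(1)$ denote terms that vanish as $\eta\to0$ with $x,\delta$ fixed. Subscripts indicate the choice of $K$. By \eqref{eq:count} and transfer,
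\begin{align*}
\liminf\P_W(y_1<x)&\ge\liminf\P_V\big(n(x,\eta)\le\tfrac12\big)\ge\mathsf F(x-\delta)-o_\eta(1),\\
\limsup\P_W(y_1\le x-\delta)&\le\limsup\P_V\big(n(x,\eta)<1\big)+o_\eta(1)\le\mathsf F(x)+o_\eta(1).
\end{align*}
Let $\eta\to0$ and then $\delta\to0$. The continuity of $\mathsf F$ completes the proof.
\end{proof}

On $(y_1,\infty)$ the function $u$ decreases from $+\infty$ to $-N^{1/3}$. The rescaled saddle point $x_\theta=N^{2/3}(\gamma-2)$ solves $u(x_\theta)=(\theta-1)N^{1/3}$. Formula \eqref{eq:saddle} becomes
\begin{equation}\label{eq:edgesaddle}
\log Z_N(K)=N\Big(\theta-1-\frac{\log\theta}2\Big)+\frac{\theta-1}2N^{1/3}x_\theta+\frac{\cE(K)-\hat\ell(x_\theta)}2-\frac{\log N}6-\frac{\log|u'(x_\theta)|}2+O(1).
\end{equation}

\begin{lem}\label{lem:crit}
The variables $x_1$, $\log|u'(x_1)|$, and $\hat\ell(x_1)-\re\hat\ell(\ii)$ are tight. Moreover, there is a tight sequence $C_N\geq 1$ such that
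\begin{equation}\label{eq:ubound}
\frac{1}{C_N(x-y_1)}-C_N\le u(x)\le\frac{C_N}{x-y_1}\qquad(y_1<x\le x_1).
\end{equation}
\end{lem}

\begin{proof}
For $y\le R/5$, clearing denominators shows that
\[
\frac1{4R-y}\le\frac{R/2-y}{R^2+y^2}.
\]
So if $y_1\le R/5$, then $u(4R)\le\re u(\ii R)-\frac12\im u(\ii R)$. The right side is negative outside the event in \eqref{eq:uR}, and then $x_1<4R$. Since $y_1$ is tight and $x_1>y_1$, we see that $x_1$ is tight.

For real $x>y_1$ we have the identity
\[
u(x)=\re u(\ii)-xS+(1+x^2)\sum_j\frac1{(x-y_j)(1+y_j^2)}.
\]
The last sum lies between $(x-y_1)^{-1}(1+y_1^2)^{-1}$ and $(x-y_1)^{-1}S$. This gives \eqref{eq:ubound}. Taking $x=x_1$, we find that $(x_1-y_1)^{-1}$ is tight.

Consequently $|\zeta-y_j|^2\ge(1+y_j^2)/\Op(1)$, uniformly in $j$ and in $\zeta$ on the segment from $\ii$ to $x_1$. On this segment $u'=\Op(1)$. Since $u(x_1)=0$, integrating twice gives $\hat\ell(x_1)-\hat\ell(\ii)=\Op(1)$. Finally, $|u'(x_1)|\ge(x_1-y_1)^{-2}$, so $\log|u'(x_1)|$ is tight.
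\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)(b)]
For $\theta=1$, Lemma \ref{lem:crit} and \eqref{eq:edgesaddle} give
\begin{equation}\label{eq:critformula}
\log Z_N(K)=\tfrac12\cE(K)-\tfrac12\re\hat\ell(\ii)-\tfrac16\log N+\Op(1).
\end{equation}
For $K=V$ we have $\frac12\cE(V)=N/4+\Op(1)$. So \eqref{eq:GOEcrit} shows that
\begin{equation}\label{eq:ellCLT}
\frac{-\frac12\re\hat\ell(\ii)-\frac1{12}\log N}{\sqrt{\frac16\log N}}\Rightarrow\cN(0,1)
\end{equation}
for the GOE. Apply Proposition \ref{prop:comp} with $\nu$ a point mass of size $O((\log N)^{-1/2})$, and with $t$ a multiple of $k_N^{-1/2}$. It shows that \eqref{eq:ellCLT} holds for $W$ given $F_1$, jointly with Lemma \ref{lem:E}(iii), and that the two limits are independent. The claim follows from \eqref{eq:critformula}.
\end{proof}

\section{Low temperature regime}\label{sec:low}

\begin{proof}[Proof of Theorem \ref{main}(iii)(c)]
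We keep the notation of Section \ref{sec:crit}, with $K=W$ and $\theta>1$. Then $y_1<x_\theta<x_1$. By \eqref{eq:ubound}, both $N^{1/3}(x_\theta-y_1)$ and its inverse are tight. Integrating \eqref{eq:ubound}, we get
\[
0\le\hat\ell(x_1)-\hat\ell(x_\theta)=\Op(\log N).
\]
Lemma \ref{lem:crit} and \eqref{eq:ellCLT} then give $\hat\ell(x_\theta)=\Op(\log N)$. By Lemma \ref{lem:saddle}, $\log|u'(x_\theta)|=O(\log N)$. By Lemma \ref{lem:E}(iii), $\frac12\cE(W)=N/4+\Op(k_N)$. Therefore \eqref{eq:edgesaddle} reads
\[
\log Z_N=N\Big(\theta-\frac{\log\theta}2-\frac34\Big)+\frac{\theta-1}2N^{1/3}y_1+\Op(\log N+k_N).
\]
Since $k_N\le N^{o(1)}$, the claim follows from Theorem \ref{edge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
By Lemma \ref{lem:saddle} and the concavity of $\Phi_W$,
\[
\frac2N\log Z_N=\min_{x>\lambda_1}\Big(\theta x-\frac1N\Phi_W(x)\Big)-1-\log\theta+O\Big(\frac{\log N}N\Big).
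\]
The minimizer is at most $\lambda_1+1/\theta$. Since $\Phi_W$ is increasing, restricting the minimum to $x\ge\lambda_1+\delta$ changes it by at most $\theta\delta$. On $[\lambda_1+\delta,\lambda_1+1/\theta]$, Lemma \ref{lem:spike} shows that $N^{-1}\Phi_W$ is uniformly close in probability to
\[
h(x)=\int\log(x-sy)\,\varrho(\dd y).
\]
For $v>s$ we have $h(\psi(v))=\log v+s/(2v^2)$ and $h'(\psi(v))=1/v$. On $F_2$ we have $1/w\le r\le\theta$, so $\theta x-h(x)$ is increasing on $[\psi(w),\infty)$. Letting $\delta\to0$ and using $\lambda_1=\psi(w)+\op(1)$, we obtain $N^{-1}\log Z_N=f(w)+\op(1)$ given $F_2$. Since $w\Rightarrow\xi$, the proof is complete.
\end{proof}

\appendix

\section{Proofs of technical lemmas}

We use Potter's bounds and Karamata's theorem \cite{BGT}. Under (L) they are replaced by the bound $\P(|X|>u)\le Cu^{-4}$.

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
Write $x=W_{12}$. Then
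\[
p:=\P(|x|>N^{-\epsilon})\le N^{-2+4\epsilon+o(1)},\qquad \E[x^4;|x|\le N^{-\epsilon}]\le N^{-2+o(1)}.
\]
If $\alpha\ge2$, then $x$ is centered, and $|\mu|\le2\E[|x|;|x|>N^{-\epsilon}]\le N^{-2+3\epsilon+o(1)}$. If $\alpha<2$, then $|\mu|\le2\E[|x|;|x|\le1]\le N^{-2\min(1,1/\alpha)+o(1)}=o(1/N)$.

If $\alpha\le2$, then $\sigma^2\le N^{-1+o(1)}$. If $\alpha>2$, then $\E[x^2;|x|>N^{-\epsilon}]\le N^{-2+2\epsilon+o(1)}$, which gives $\sigma^2=N/a_N^2+O(N^{-1+3\epsilon})$. These bounds prove the claims on $H$, $\sigma$, and $\mu$.

The claims on $A$ follow from $Np\to0$, $N^3p^2\to0$, and $\E|I|\le N^2p$. Finally, $B-A$ consists of the entries of $-H'$ at the large positions. These positions are independent of $H'$, so $\E\|B-A\|_1\le N^2p\,\E|H'_{12}|\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
In the outer case, Proposition \ref{prop:LL} gives $\|K\|\le2s+o(1)$ w.o.p., while $z_0\to1/\theta+s\theta>2s$. The spectral decomposition of $G$ then gives (i). In the edge case, $m(z/\sigma)=1+O(N^{-1/3})$ on $D_N$. Proposition \ref{prop:LL}(i) for $K/\sigma$ gives (i), and with $q=N^{1/3}/2$ it gives (iii).

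We prove the remaining bounds on the event in (i). Its complement is negligible since $\|G\|\le N$. Let $G^{(i)}$ be the resolvent of the minor without row and column $i$. Its entries $G_{kl}-G_{ki}G_{il}/G_{ii}$ are bounded, and
\[
\sum_l|G^{(i)}_{kl}|^2\le\frac Cd,\qquad |\Tr G-\Tr G^{(i)}|\le\frac Cd.
\]
In the outer case these follow from the norm bound and interlacing. In the edge case they follow from $\sum_l|G^{(i)}_{kl}|^2=|\im G^{(i)}_{kk}|/\im z$ and interlacing. For $i\ne j$, the formula $G_{ij}=G_{ii}\sum_{k\ne i}K_{ik}G^{(i)}_{kj}$ gives $\E|G_{ij}|^2\le C/(Nd)$, which suffices.

For the diagonal, put $\Upsilon_i=1/G_{ii}-z+\sigma^2g$. Schur's formula reads $1/G_{ii}=z-K_{ii}-\sum_{k,l\ne i}K_{ik}G^{(i)}_{kl}K_{il}$. Given the minor, the quadratic form has mean $\sigma^2N^{-1}\Tr G^{(i)}$ and variance at most $N^{-2+o(1)}\sum_{k,l}|G^{(i)}_{kl}|^2$. Hence $\E|\Upsilon_i|^2\le N^{-1+o(1)}/d$.

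Averaging the identity
\begin{equation}\label{eq:sce}
G_{ii}(z-\sigma^2g)=1-G_{ii}\Upsilon_i
\end{equation}
over $i$, we find
\[
|g-r|\,|1/r-\sigma^2g|\le C\bar\Upsilon+C|z-1/r-\sigma^2r|,\qquad \bar\Upsilon=\frac1N\sum_i|\Upsilon_i|.
\]
In the outer case the second factor on the left is bounded below w.o.p. This is clear if $s=0$. If $s=1$, then $g=r+o(1)$ by the local law at $z+\ii N^{-1/2}$ and the Lipschitz continuity of $g$, and $r<1$. Thus $\E|g-r|^2\le N^{-2/3+o(1)}$. In the edge case the left side is $|g-1|^2+O(N^{-9/10})$, so $\E|g-1|^2\le N^{-1/6+o(1)}$. Finally, \eqref{eq:sce} gives $|G_{ii}-r|\le C(|g-r|+|\Upsilon_i|+N^{-1/3})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spike}]
Since $I$ is independent of $H$, Lemma \ref{lem:res}(ii) gives
\[
\E\big[\|G_I(z)-r\|_{\mathrm{HS}}^2\,\big|\,I\big]\le|I|^2N^{-1/6+o(1)}.
\]
The same bound holds with a supremum over $D_N$ inside the expectation. In the outer case this is because $G$ is Lipschitz on $D_N$ w.o.p. In the edge case it follows from the mean value inequality on a slightly larger set $\mathcal K$. As $\|\cdot\|_1\le|I|^{1/2}\|\cdot\|_{\mathrm{HS}}$ and $\frac{15}2\epsilon<\frac1{12}$, the first claim follows.

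The spectral measure of $H$ has the stated limit by Proposition \ref{prop:LL}, and $W-H$ has rank $o(N)$ with probability tending to one. This proves the second claim and shows that $\lambda_1(W)\ge2s-\op(1)$. Also $\|W\|\le\|H\|+w+\op(1)=\Op(1)$.

Fix $x>2s$ and write $x=1/\theta'+s\theta'$ with $s\theta'<1$. The first claim with $\theta'$ in place of $\theta$, together with Lipschitz continuity, gives $\|G_I(x)-\theta'\|=\op(1)$. When $\|H\|<x$, we have $\lambda_1(H+B)<x$ if and only if the largest eigenvalue of $G_I(x)^{1/2}B_IG_I(x)^{1/2}$ is less than $1$. That eigenvalue is $\theta'w+\op(1)$. So the events $\{\lambda_1(H+B)<x\}$ and $\{\psi(w)<x\}$ differ by probability $o(1)$. Since $x>2s$ is arbitrary and $N|\mu|\to0$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:E}]
(i) The difference $\cE(W)-\cE(H')-\cE(A)$ involves only the entries of $H'$ at the large positions, so it is $\op(1)$. The derivative of $-\log(1-r^2x^2)$ is $2r^2x+O(|x|^3)$. Taylor's formula therefore gives
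\[
|\cE(H')-\cE(H)|\le C|\mu|\Big(N+\Big|\sum_{i<j}H_{ij}\Big|+\sum_{i<j}|H_{ij}|^3\Big)+CN^2\mu^2=\op(1).
\]

(ii) With probability tending to one the diagonals of $W$ and $H'$ agree. So the diagonal part of $\cE(W)$ is $\Op(\sigma+N|\mu|)$, which is $\op(1)$ if $s=0$.

Let $\alpha<4$, $n=N(N-1)/2$, $x=\theta|W_{12}|$, and $\phi(u)=-\frac12\log(1-u^2)$. Given $F_1$, the off-diagonal entries are i.i.d., conditioned on $x<1$. The off-diagonal part of $\frac12\cE(W)$ thus has characteristic function $(1+\omega)^n$, where
\[
\omega=\frac{\E[e^{\ii t\phi(x)}-1;\,x<1]}{\P(x<1)}.
\]
We have $|\omega|\le C\,\E[x^2;x<1]=o(1/N)$, so $n|\omega|^2\to0$. Also $\P(x<1)=1-O(N^{-2})$. Hence
\[
n\log(1+\omega)-\ii tc_N=n\,\E\big[e^{\ii t\phi(x)}-1-\ii tx^2/2;\,x<1\big]+o(1).
\]
The integrand is bounded, continuous on $(0,1)$, and $O(x^4)$ at $0$. Karamata's theorem gives $\limsup n\E[x^4;x\le\delta]\le C\delta^{4-\alpha}$. By \eqref{eq:tail}, the right side converges to \eqref{eq:T}.

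(iii) The bound $k_N\le N^{o(1)}$ follows from $\P(|X|>u)\le u^{-4+o(1)}$ and $a_N\ge\sqrt N$ for large $N$. If $s=1$, then $k_N$ increases to $\E X^4$. If $s=0$, then $k_N\to\infty$, because $\E[X^4;|X|\le u]/(u^4\P(|X|>u))\to\infty$ by Karamata's theorem. Given $F_1$,
\begin{equation}\label{eq:Eexp}
\frac12\cE(W)=\frac{r^2}2\sum_{i<j}W_{ij}^2+\frac{r^4}4\sum_{i<j}W_{ij}^4+\frac r2\sum_iW_{ii}+\frac{r^2}4\sum_iW_{ii}^2+\Op\Big(\sum_{i<j}W_{ij}^6\Big)+\op(1).
\end{equation}

Suppose that $\E X^4<\infty$. Then $s=1$, $w=\op(1)$, and $\P(F_1)\to1$. The law of large numbers gives $\sum_{i<j}W_{ij}^4\to\E X^4/2$ and $\sum_iW_{ii}^2\to1$, and the error terms vanish. The sums $\sum_{i<j}W_{ij}^2-(N-1)/2$ and $\sum_iW_{ii}$ converge to independent centered Gaussians with variances $(\E X^4-1)/2$ and $1$. This proves the claim. The same computation gives the statements on $V$ and $\sigma V$.

Suppose that $k_N\to\infty$. For each fixed $c>0$, both $N^2\E[W_{12}^2;|W_{12}|>c]$ and $N^2\E[W_{12}^6;|W_{12}|\le c]$ are bounded. Given $F_1$, the sum $\sum_{i<j}W_{ij}^2$ therefore has bounded i.i.d.\ terms, mean $N^2/(2a_N^2)+O(1)$, and variance $k_N/2+O(1)$. It is asymptotically normal by Lindeberg's theorem. The sum $\sum_{i<j}W_{ij}^4$ has mean $k_N/2+O(1)$ and bounded variance. All other terms in \eqref{eq:Eexp} are $\Op(1)$.
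\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:saddle}]
The numbers $(\gamma-\lambda_j)^{-1}$ are positive and sum to $N\theta$. This gives the bounds on $\Sigma:=|\Phi_K''(\gamma)|=\sum_j(\gamma-\lambda_j)^{-2}$.

Let $v$ be a centered Gaussian vector with covariance $(\gamma-K)^{-1}$. In polar coordinates, the density of $\|v\|^2$ at $N\theta$ is
\[
\frac{(N\theta)^{N/2-1}}{2^{N/2}\Gamma(N/2)}\,e^{-N\theta\gamma/2+\Phi_K(\gamma)/2}\,Z_N(K).
\]
It also equals $p(0)/\sqrt\Sigma$. Here $p$ is the density of $\sum_jc_j(g_j^2-1)$, the $g_j$ are independent standard Gaussians, and $c_j=\Sigma^{-1/2}(\gamma-\lambda_j)^{-1}$. Note that $\sum_jc_j^2=1$ and $c_1=\max_jc_j$. Stirling's formula gives \eqref{eq:saddle} with $\mathcal R=\log(2\sqrt\pi\,p(0))+O(1/N)$.

By Fourier inversion,
\[
p(0)=\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}\prod_je^{c_jz}(1+2c_jz)^{-1/2}\,\dd z.
\]
Since $N\ge3$, we may rotate the contour to the rays $\arg z=\pm2\pi/3$. For $z=\rho e^{\pm2\pi\ii/3}$,
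\[
\frac{\dd}{\dd\rho}\re\big(z-\log(1+z)\big)=-\frac{\rho(1+\rho)}{2(1-\rho+\rho^2)}\le-\frac{\min(\rho,1)}2.
\]
On the rays the integrand is thus bounded by
\[
\exp\Big(-c\sum_j\min(c_j^2|z|^2,c_j|z|)\Big)\le\exp\big(-c\min(|z|^2,|z|)\big)
\]
with an absolute constant $c>0$. So $p(0)\le C$. As $c_1\to0$ the integrand tends to $e^{z^2}$, and dominated convergence gives $p(0)\to1/(2\sqrt\pi)$. This proves the last claim, and it gives $c_0>0$ such that $p(0)\ge1/4$ whenever $c_1\le c_0$.

Finally let $c_1>c_0$. The variable $y=\sum_{j\ge2}c_j(g_j^2-1)$ is centered with variance at most $2$. By the inequalities of Cantelli and Chebyshev, there is an absolute constant $R$ such that $\P(-R\le y<c_0)\ge c_0^2/6$. On this event $0<c_1-y\le R+1$, and on that interval the density of $c_1g_1^2$ is bounded below. Hence $p(0)$ is bounded below by an absolute constant.
\end{proof}

\end{document}
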